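# A short construction of a crystalline measure that is not almost periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favorov proved that there is a crystalline measure on the line whose convolution with some Schwartz function is unbounded, and which is therefore not a Fourier quasicrystal. We give a one-page proof from the Poisson summation formula. The Schwartz function can be prescribed in advance, provided only that its Fourier transform is not compactly supported. The same construction gives a crystalline measure, equal to its own Fourier transform, whose convolution with every nonzero compactly supported smooth function is unbounded.

## 1. Introduction

Write $\mathcal S$ for the Schwartz space on $\mathbb R$. For $g\in\mathcal S$ and $T\in\mathcal S'$, put
$$\hat g(\xi)=\int g(x)e^{-2\pi i x\xi}\,dx,\qquad \langle\hat T,g\rangle=\langle T,\hat g\rangle,\qquad (T*g)(t)=\langle T,g(t-\cdot)\rangle .$$
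A complex Radon measure is *tempered* if it agrees on $C_c^\infty$ with a tempered distribution, and we then identify the two. A tempered measure $\mu$ is *crystalline* if both $\mu$ and $\hat\mu$ are measures with locally finite support. It is a *Fourier quasicrystal* if, in addition, the variations $|\mu|$ and $|\hat\mu|$ are tempered.

A tempered distribution $T$ is *almost periodic* if $T*\psi$ is Bohr almost periodic for every $\psi\in C_c^\infty$. It is *s-almost periodic* if this holds for every $\psi\in\mathcal S$. Recall that Bohr almost periodic functions are bounded.

### Known results

Meyer [7, Conjecture 2.1] conjectured that every crystalline measure is an almost periodic distribution. Favorov disproved the version with Schwartz test functions.

**Theorem (Favorov [2, Theorem 6]; see also [3]).** *There are a crystalline measure $\mu$ on $\mathbb R$ and a function $\psi\in\mathcal S$ such that $\mu*\psi$ is unbounded. In particular, $\mu$ is neither s-almost periodic nor a Fourier quasicrystal.*

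Favorov's $\psi$ does not have compact support, and he asked about that case. Mazáč, Richard and Strungaru [5] settled it in 2026. They constructed a crystalline eigenmeasure of the Fourier transform whose convolution with some $\psi\in C_c^\infty$ is unbounded.

The proofs in [2, 3] have four parts:

- **(a)** a lemma of Kolountzakis [4] and Meyer [6], which supplies periodic measures with large gaps in both support and spectrum;
- **(b)** a seminorm estimate for differences of close translates of these measures, which serve as building blocks;
- **(c)** a counting argument that isolates a pair of atoms of each block from all the other blocks;
- **(d)** the construction of $\psi$ from an infinite series of bumps, followed by a gliding-hump estimate showing that, at suitable points, one block outweighs all earlier and later ones.

The construction in [5] is a modification of Favorov's that uses the periodic Fourier eigenmeasures of Baake, Spindeler and Strungaru [1].

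### What is new

Our main contribution is a proof that avoids (a)–(d). It gives the following stronger statement.

**Theorem 1.** *Let $\psi\in\mathcal S$ be any function whose Fourier transform is not compactly supported. Then there is a crystalline measure $\mu$ on $\mathbb R$ such that $\mu*\psi$ is unbounded and $|\hat\mu|$ is not tempered. In particular, $\mu$ is neither s-almost periodic nor a Fourier quasicrystal.*

Taking $\psi(x)=e^{-\pi x^2}$ gives Favorov's theorem. We may also take any nonzero $\psi\in C_c^\infty$, since then $\hat\psi$ is a nonzero entire function. In that case $\mu$ is not an almost periodic distribution.

The hypothesis on $\psi$ is necessary. If $\hat\psi$ has compact support and $\mu$ is crystalline, then $\hat\psi\hat\mu$ is a finite sum of point masses, so $\mu*\psi$ is a trigonometric polynomial.

In the proof, one explicit product replaces both (a) and (b). Choosing a parameter to be irrational replaces (c). Part (d) disappears because we never evaluate $\mu*\psi$ at a point: we only look at individual atoms of its Fourier transform.

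A short additional argument gives one eigenmeasure that works for all nonzero compactly supported test functions at once.

**Theorem 2.** *There is a crystalline measure $\omega$ on $\mathbb R$ with $\hat\omega=\omega$ such that $\omega*\psi$ is unbounded for every $\psi\in\mathcal S$ that is not real analytic. In particular, this holds for every nonzero $\psi\in C_c^\infty$.*

To my knowledge, the free choice of $\psi$ in Theorem 1 and the simultaneous conclusion in Theorem 2 are new.

### Borrowed ideas

Summing blocks whose supports and spectra both move off to infinity is the scheme of Kolountzakis [4], who also uses small irrational shifts. Hiding large masses in differences of close translates is Favorov's idea [2]. On the Fourier side, each factor of our product takes such a difference, up to a phase. The lemma in Section 3 is a form of the classical bound for the Fourier–Bohr coefficients of a bounded function. No result from the references is used in the proofs.

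## 2. The construction

We multiply alternating Dirac combs, which already have a spectral gap, by slowly varying trigonometric polynomials that delete their atoms near the origin.

**Proposition.** *Let $\lambda_1,\lambda_2,\dots$ be nonzero rational numbers with $|\lambda_n|\to\infty$, and let $a_1,a_2,\dots$ be arbitrary positive numbers. There is a crystalline measure $\mu$ such that*
$$\int\frac{d|\mu|(x)}{1+x^2}\le1\qquad\text{and}\qquad \hat\mu(\{\pm\lambda_n\})\ge a_n\quad\text{for all }n.$$

*Proof.* Fix $n$. By the Poisson summation formula, the comb
$$\Delta_n=\frac1{2|\lambda_n|}\sum_{k\in\mathbb Z}(-1)^k\delta_{k/(2\lambda_n)}\qquad\text{satisfies}\qquad \hat\Delta_n=\sum_{m\text{ odd}}\delta_{m\lambda_n}.$$
Let $F_n$ be the set of atoms of $\Delta_n$ in $[-n,n]$, and let $N_n\ge1$ be their number. For a parameter $\varepsilon_n>0$, define
$$P_n(x)=\prod_{p\in F_n}\bigl(1-e^{2\pi i\varepsilon_n(x-p)}\bigr),\qquad \mu_n=a_nP_n\Delta_n .$$
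As $\varepsilon_n\to0$ with $n$ fixed, $P_n\to0$ pointwise while $|P_n|\le2^{N_n}$. By dominated convergence, we can choose an **irrational** $\varepsilon_n\in(0,1/N_n)$ so small that
$$\int\frac{d|\mu_n|(x)}{1+x^2}\le2^{-n}.\tag{1}$$
Expanding the product gives $P_n(x)=1+\sum_{j=1}^{N_n}c_{n,j}e^{2\pi ij\varepsilon_nx}$ for some $c_{n,j}\in\mathbb C$. Hence
$$\hat\mu_n=a_n\sum_{m\text{ odd}}\Bigl(\delta_{m\lambda_n}+\sum_{j=1}^{N_n}c_{n,j}\,\delta_{m\lambda_n+j\varepsilon_n}\Bigr).\tag{2}$$

Put $\mu=\sum_{n\ge1}\mu_n$. By (1), this measure satisfies the stated integral bound and the series converges in $\mathcal S'$. Therefore $\hat\mu=\sum_n\hat\mu_n$ in $\mathcal S'$.

Each $\mu_n$ and each $\hat\mu_n$ has locally finite support. The measure $\mu_n$ vanishes on $[-n,n]$, because $P_n=0$ on $F_n$. By (2), the measure $\hat\mu_n$ vanishes on $\{|\xi|<|\lambda_n|-1\}$. So on any bounded interval, each of the two series has only finitely many nonzero terms. Thus $\mu$ is crystalline.

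Finally, the points $m\lambda_n+j\varepsilon_n$ in (2) are irrational. So every $\hat\mu_n$ gives nonnegative mass to every rational point. Since $\hat\mu_n(\{\pm\lambda_n\})=a_n$, we get $\hat\mu(\{\pm\lambda_n\})\ge a_n$. ∎

## 3. Proof of Theorem 1

Fix a nonnegative $\varphi\in C_c^\infty$ with $\varphi(0)=1$.

**Lemma.** *If $\mu$ is crystalline, $\psi\in\mathcal S$ and $\lambda\in\mathbb R$, then*
$$\bigl|\hat\psi(\lambda)\,\hat\mu(\{\lambda\})\bigr|\le\|\hat\varphi\|_1\,\|\mu*\psi\|_\infty .$$

*Proof.* Let $\varphi_r(\xi)=\varphi((\xi-\lambda)/r)$. For small $r>0$, the support of $\varphi_r$ contains no atom of $\hat\mu$ except possibly $\lambda$. Since $\hat\psi\hat\mu$ is the Fourier transform of $\mu*\psi$,
$$\hat\psi(\lambda)\,\hat\mu(\{\lambda\})=\langle\hat\psi\hat\mu,\varphi_r\rangle=\int(\mu*\psi)(x)\,\widehat{\varphi_r}(x)\,dx .$$
Now $|\widehat{\varphi_r}(x)|=r|\hat\varphi(rx)|$, so $\|\widehat{\varphi_r}\|_1=\|\hat\varphi\|_1$. ∎

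*Proof of Theorem 1.* The set $\{\hat\psi\ne0\}$ is open and unbounded, so it contains nonzero rationals $\lambda_n$ with $|\lambda_n|\to\infty$. Apply the Proposition with $a_n=n/|\hat\psi(\lambda_n)|$. The resulting crystalline measure satisfies
$$\bigl|\hat\psi(\lambda_n)\,\hat\mu(\{\lambda_n\})\bigr|\ge n\qquad\text{for all }n.\tag{3}$$
By the Lemma, $\mu*\psi$ is unbounded.

If $|\hat\mu|$ were tempered, then $|\hat\mu(\{\lambda\})|\le\int\varphi(\xi-\lambda)\,d|\hat\mu|(\xi)$ would grow at most polynomially in $\lambda$. This contradicts (3), because $\hat\psi$ decreases rapidly. ∎

This completes the proof of Favorov's theorem, including the version with a compactly supported test function.

## 4. Proof of Theorem 2

Apply the Proposition with
$$\lambda_n=1+\frac12+\dots+\frac1n,\qquad a_n=n+1+\lambda_n^2 .$$
Write $\mathcal F$ for the Fourier transform, and put
$$\omega=\mu+\mathcal F\mu+\mathcal F^2\mu+\mathcal F^3\mu .$$
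Since $\mathcal F^2$ is reflection in the origin, $\omega$ is crystalline and $\hat\omega=\omega$. Its masses are
$$\omega(\{x\})=\hat\mu(\{x\})+\hat\mu(\{-x\})+\mu(\{x\})+\mu(\{-x\}).$$
The integral bound in the Proposition gives $|\mu(\{x\})|\le1+x^2$. Hence
$$|\hat\omega(\{\pm\lambda_n\})|\ge2a_n-2(1+\lambda_n^2)=2n .$$

Suppose that $\psi\in\mathcal S$ and that $\omega*\psi$ is bounded. By the Lemma, $|\hat\psi(\pm\lambda_n)|\le C/n$, with $C$ independent of $n$. Given $|\xi|\ge1$, choose $n$ with $\lambda_n\le|\xi|<\lambda_{n+1}$. Then $|\xi|-\lambda_n<1/n$. Since $\lambda_n\le1+\log n$, we also have $|\xi|\le2+\log n$. Therefore
$$|\hat\psi(\xi)|\le\frac{C+\|(\hat\psi)'\|_\infty}{n}\le\bigl(C+\|(\hat\psi)'\|_\infty\bigr)\,e^{2-|\xi|}.$$
The inversion integral $\int\hat\psi(\xi)e^{2\pi iz\xi}\,d\xi$ thus extends $\psi$ holomorphically to the strip $|\operatorname{Im}z|<1/(2\pi)$. So $\psi$ is real analytic, and if it has compact support, it is zero. ∎
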